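\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RZ}{\mathcal{R}^Z}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[A Comparison Principle on Time-Varying Manifolds]{A Comparison Principle for Diffusion Semigroups on Manifolds with Time-Dependent Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the operators $L_t=\Delta_t+Z_t$ on a manifold with complete time-dependent metrics. Using derivative formulae and couplings, L.-J. Cheng proved that a lower curvature bound is equivalent to gradient, Harnack, hypercontractivity and transportation-cost inequalities for the associated semigroup. We derive these inequalities from one comparison principle, whose proof is a second derivative test along a weighted geodesic. The converse implications all follow from one test function. No derivative formula, coupling or a priori gradient bound is needed.
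\end{abstract}

\maketitle

\textit{Key words: diffusion semigroup, geometric flow, maximum principle, gradient inequality, Harnack inequality, transportation-cost inequality}

\medskip
\textit{MSC 2020: 58J35, 60J60, 35B50, 53E20.}

\section{Introduction}

The purpose of this article is to give an elementary proof of Cheng's characterization \cite{Ch} of curvature bounds on evolving manifolds. Let $M$ be a connected $d$-dimensional manifold without boundary, carrying complete metrics $g_t$ and vector fields $Z_t$, $t\in[0,T_c)$. Both are of class $C^{1,\infty}$, that is, $C^1$ in time together with all their spatial derivatives. Put $L_t=\Delta_t+Z_t$ and
$$\RZ_t(\xi,\xi)=\Ric_t(\xi,\xi)-\langle\nabla^t_\xi Z_t,\xi\rangle_t-\tfrac12\partial_tg_t(\xi,\xi),\qquad \xi\in TM.$$
As in \cite{Ch}, we assume that the $L_t$-diffusion $X_t$ does not explode, and we write $P_{s,t}f(x)=\E^{(s,x)}f(X_t)$. The main result of \cite{Ch} concerns the condition
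\begin{equation}\label{CV}
\RZ_t\geq K(t,\cdot)\quad\text{for all }t\in[0,T_c),
\end{equation}
where $K$ is continuous and may be unbounded below. By \cite[Theorem 3.6]{Ch}, it is equivalent to gradient inequalities and to inequalities of Poincar\'e and log-Sobolev type. When $K$ depends only on time, it is also equivalent to Harnack, hypercontractivity and transportation-cost inequalities \cite[Theorems 3.9, 3.11 and 4.2]{Ch}. We prove all four theorems. The derivative formulae and couplings that serve as tools in \cite{Ch} are neither used nor reproved.

For a fixed metric, these equivalences go back to Bakry \cite{Ba}, von Renesse and Sturm \cite{RS} and Wang; see \cite{W}. Kuwada \cite{Ku} showed how to pass between gradient and transport estimates through the Hopf--Lax semigroup. Variable bounds were studied further by Braun, Habermann and Sturm \cite{BHS}, for $K$ bounded below, and by Braun and G\"uneysu \cite{BG}, whose gradient estimate relies on self-adjointness.

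For evolving metrics, transport estimates are due to McCann and Topping \cite{MT} and to Arnaudon, Coulibaly and Thalmaier \cite{ACT}. Characterizations with constant $K$ were given by Haslhofer and Naber \cite{HN}, by S. Li and X.-D. Li \cite{LL} and, on metric measure spaces, by Kopfer and Sturm \cite{KS}. The usual route to the gradient inequality is to differentiate the heat equation and apply Bochner's formula. On a closed manifold this is very short. On an open one, $\nabla P_{s,t}f$ must first be controlled at infinity. One then either assumes global bounds on the geometry, as in \cite{HN,Li}, or proves an a priori estimate by stochastic derivative formulae, as in \cite{Ch} and, recently for a fixed metric, in \cite{CL}. The transport estimate requires a further argument, by coupling or by Kuwada's duality.

We avoid both steps by comparing values of solutions instead of estimating their derivatives. The main idea is to use the desired bound for $|\nabla P_{s,t}f|$ as a conformal factor, and to show that being $1$-Lipschitz for the resulting distance is preserved. The only information needed at infinity is that $0\leq P_{s,t}f\leq\|f\|_\infty$ for $f\ge0$. With a factor that is constant in space, the same statement is the dual form of the transport estimate.

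The method has several antecedents. The closest is the work of Natile, Peletier and Savar\'e \cite{NPS}, who combined doubling of variables with Kantorovich duality for monotone drifts in $\mathbb R^d$. Two-point maximum principles based on the second variation of length are due to Andrews and Clutterbuck \cite{AC}; see \cite{LW} for closed super Ricci flows. Our variation of curves is an infinitesimal form of the horizontal diffusion of \cite{ACT}, and path distances weighted by a Lyapunov function appear in \cite{HM}. What we add is the Feynman--Kac weight, which makes the two-point method give pointwise bounds with variable $K$, and a localization in only one of the two points. The deductions of the remaining inequalities from the gradient inequality are classical and are credited where they occur.

The article is arranged as follows. Section 2 lists the standard parabolic facts that we use. In Section 3 we prove the comparison principle and apply it to gradient, Harnack and hypercontractivity inequalities. Section 4 treats transportation costs.

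Finally, we fix some notation. The distance and volume measure of $g_t$ are $\rho_t(\cdot,\cdot)$ and $\mu_t$, and $\rho_t(x)=\rho_t(o,x)$ for a fixed $o\in M$. For a two-tensor, $\mathbf T_t\geq k$ means $\mathbf T_t(\xi,\xi)\geq k|\xi|_t^2$. The spaces $\mathcal B_b(M)$, $C_0^\infty(M)$ and $C^1_c(M)$ consist of the bounded measurable functions, the smooth functions with compact support, and the $C^1$ functions that are constant outside a compact set. The letter $\Omega$ denotes a relatively compact smooth domain, and $\tau_\Omega$ is the exit time from it. We allow $\Omega=M$ if $M$ is compact.

\section{Preliminaries}

The following facts are classical and involve no curvature assumption.

\begin{proposition}\label{pde}
Fix $t\in(0,T_c)$, $k\in C^\infty([0,t]\times M)$ and $f\in C_b(M)$.
\begin{itemize}
\item[(i)] If $f$ is supported in $\Omega$, then
$$u(r,x)=\E^{(r,x)}\big[f(X_t)e^{-\int_r^tk(\sigma,X_\sigma)d\sigma};\ t<\tau_\Omega\big]$$
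is continuous on $[0,t]\times\overline\Omega$, vanishes on $\partial\Omega$, and is a $C^{1,\infty}$ solution of $(\partial_r+L_r)u=ku$ on $[0,t)\times\Omega$.
\item[(ii)] If $\E^{(r,x)}e^{-\int_r^tk(\sigma,X_\sigma)d\sigma}$ is locally bounded on $[0,t]\times M$, the same formula without the restriction $t<\tau_\Omega$ defines a continuous function on $[0,t]\times M$. It is a $C^{1,\infty}$ solution for $r<t$, and up to $r=t$ if $f$ is smooth.
\item[(iii)] For $s<t$, the law of $X_t$ under $\mathbb P^{(s,x)}$ has a positive density $p_{s,t}(x,\cdot)$ with respect to $\mu_t$. If $f_j\to f$ boundedly and pointwise in $C_b(M)$, then $\nabla^sP_{s,t}f_j\to\nabla^sP_{s,t}f$ locally uniformly.
\item[(iv)] For $x\in\Omega$ and every $N$, $\mathbb P^{(s,x)}(\tau_\Omega\leq t)=O((t-s)^N)$ as $s\uparrow t$.
\end{itemize}
\end{proposition}

Here (i) is the Feynman--Kac representation for the first boundary value problem. Statements (ii) and (iii) follow by exhausting $M$ and using the local Schauder estimates and the strong maximum principle \cite[Chapters 2--3]{F}. These estimates apply up to $r=t$ to the difference of two approximants, which locally has zero terminal value. Statement (iv) is the exponential martingale bound in a chart \cite[Theorem 4.2.1]{SV}.

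Completeness will be used in the following form.

\begin{remark}\label{proper}
Let $(\tilde g_r)_{r\in[s,t]}$ be a continuous family of complete metrics, with distances $\tilde\rho_r$. Then $\tilde\rho_r(x,y)$ is jointly continuous, and $\{(r,x,y):x\in\overline\Omega,\ \tilde\rho_r(x,y)\leq R\}$ is compact. Indeed, as $r\to r_0$, the ratio $\tilde g_r/\tilde g_{r_0}$ tends to $1$ uniformly on any closed $\tilde g_{r_0}$-ball, since that ball is compact. If the ball is large and $r$ is near $r_0$, a curve of $\tilde g_r$-length at most $R+1$ that starts in $\overline\Omega$ cannot leave it.
\end{remark}

\section{A comparison principle and its applications}

\subsection{The comparison principle}

\begin{theorem}\label{comp}
Let $0\leq s<t<T_c$ and $p\geq1$. Let $w$ be continuous on $[s,t]\times M$ and $C^{1,\infty}$ for $r<t$, with $\inf w>0$ and
\begin{equation}\label{super}
p\,w\,\RZ_r\geq(\partial_r+L_r)w .
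\end{equation}
Let $c_r$ be the $p$-th power of the distance of the metric $w(r,\cdot)^{2/p}g_r$. If $f,h\in C_b(M)$ satisfy $f(x)-h(y)\leq c_t(x,y)$ for all $x,y$, then
$$P_{s,t}f(x)-P_{s,t}h(y)\leq c_s(x,y),\qquad x,y\in M.$$
\end{theorem}

\begin{proof}
(a) \emph{Localization.} After adding a constant, we may assume $f,h\geq0$. Take a cutoff $0\leq\chi\leq1$ supported in $\Omega$. Let $u$ be given by Proposition \ref{pde}(i) with $k=0$ and terminal value $\chi f$, and let $v(r,\cdot)=P_{r,t}h$. It is enough to show that, for $\eps>0$,
$$\Phi(r,x,y):=u(r,x)-v(r,y)-c_r(x,y)-\eps(t-r)\leq0\quad\text{on }[s,t]\times\overline\Omega\times M,$$
since we can then let $\eps\downarrow0$, $\Omega\uparrow M$ and $\chi\uparrow1$.

Suppose this fails. The metrics $w^{2/p}g_r$ are complete, and $\Phi\geq0$ forces $c_r(x,y)\leq\|f\|_\infty$. By Remark \ref{proper}, $\Phi$ attains a positive maximum at some $(r,x,y)$. Here $r<t$ by hypothesis, and $x\in\Omega$ because $u(r,x)>0$.

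For a $C^1$ curve $\eta:[0,1]\to M$, put
$$A(r',\eta)=\int_0^1w(r',\eta(\sigma))\,|\dot\eta(\sigma)|_{r'}^p\,d\sigma\ \geq\ c_{r'}(\eta(0),\eta(1)).$$
At time $r$, equality holds for a constant speed minimal geodesic $\gamma$ of $w^{2/p}g_r$ from $x$ to $y$. Hence $(r,\gamma)$ maximizes
$$\Psi(r',\eta)=u(r',\eta(0))-v(r',\eta(1))-A(r',\eta)-\eps(t-r').$$

(b) \emph{The second derivative test.} All geometric notions now refer to $g_r$. Let $V_1,\dots,V_d$ be a parallel orthonormal frame along $\gamma$, let $V_0=Z_r\circ\gamma$, and put $\gamma^i_a(\sigma)=\exp_{\gamma(\sigma)}(aV_i(\sigma))$. For a function $G$ of a time and a curve, set
$$\D G=\partial_rG(r,\gamma)+\frac{d}{da}\Big|_{a=0}G(r,\gamma^0_a)+\sum_{i=1}^d\frac{d^2}{da^2}\Big|_{a=0}G(r,\gamma^i_a).$$
Maximality and $r<t$ give $\D\Psi\leq0$.

The curves $a\mapsto\gamma_a^i(\sigma)$ are geodesics. So, for a function $F$ on space-time,
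\begin{equation}\label{D1}
\D\,[F(r',\eta(\sigma))]=(\partial_r+L_r)F(r,\gamma(\sigma)).
\end{equation}
In particular, $\D$ annihilates the first two terms of $\Psi$. Next, $J_i(a)=\partial_\sigma\gamma^i_a(\sigma)$ is a Jacobi field with $J_i(0)=\dot\gamma$ and $J_i'(0)=\nabla_{\dot\gamma}V_i$. Thus, at $a=0$ and for $i\geq1$,
$$(|J_0|^2)'=2\langle\nabla_{\dot\gamma}Z_r,\dot\gamma\rangle,\qquad(|J_i|^2)'=0,\qquad(|J_i|^2)''=-2\langle R(\dot\gamma,V_i)V_i,\dot\gamma\rangle.$$
Adding the time derivative, we find
\begin{equation}\label{D2}
\D\,[\,|\dot\eta(\sigma)|_{r'}^2]=-2\RZ_r(\dot\gamma,\dot\gamma).
\end{equation}
If $x\neq y$, then $\dot\gamma$ never vanishes. Since $(|J_i|^2)'=0$ for $i\geq1$, the product and chain rules produce no cross terms, and \eqref{super}--\eqref{D2} give
$$\D A=\int_0^1|\dot\gamma|^{p-2}\Big\{|\dot\gamma|^2(\partial_r+L_r)w-p\,w\,\RZ_r(\dot\gamma,\dot\gamma)\Big\}\,d\sigma\leq0.$$
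If $x=y$, all the curves $\gamma_a^i$ are constant and $\D A=0$. In either case $\D\Psi\geq\eps$, a contradiction.
\end{proof}

\subsection{Gradient estimates}

Given $K\in C([0,T_c)\times M)$, write
$$e_{s,t}=\exp\Big(-\int_s^tK(r,X_r)\,dr\Big).$$
The hypotheses in \cite{Ch} are that one of the following holds, for some non-negative $C\in C([0,T_c))$:
\begin{itemize}
\item[(A1)] $\RZ_t\geq-C(t)$;
\item[(A2)] $\Ric_t\geq-C(t)(1+\rho_t^2)$, and $(\partial_t+Z_t)\rho_t\leq C(t)(1+\rho_t)$ away from $o$ and its cut locus;
\end{itemize}
and that
\begin{equation}\label{growth}
K(t,x)^-/\rho_t(x)^2\to0\quad\text{as }\rho_t(x)\to\infty.
\end{equation}
We understand this limit to be locally uniform in $t$, which is how the proof in \cite{Ch} uses it. We shall need these hypotheses only through the following consequence, checked in Lemma \ref{moment}:
\begin{itemize}
\item[(H)] for all $\lambda>0$ and $t<T_c$, the function $\E^{(s,x)}\exp\big(\lambda\int_s^tK^-(r,X_r)dr\big)$ is locally bounded on $[0,t]\times M$.
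\end{itemize}
Conditions of this kind also appear in \cite{BG,CT}. Note that (H) is automatic if $K$ depends only on time.

\begin{theorem}\label{main}
Assume \eqref{growth} and one of {\rm(A1)}, {\rm(A2)}, or more generally assume {\rm(H)}. Let $p\geq1$ and $q=p\wedge2$. The following are equivalent, each inequality being required for all $0\leq s<t<T_c$ and $x\in M$.
\begin{itemize}
\item[(i)] Condition \eqref{CV} holds.
\item[(ii)] For $f\in C_c^1(M)$,
$$|\nabla^sP_{s,t}f|_s^p(x)\leq\E^{(s,x)}\big[|\nabla^tf|_t^p(X_t)\,e_{s,t}^p\big].$$
\item[(iii)] For positive $f\in C_c^1(M)$,
$$\frac{q\,[P_{s,t}f^2-(P_{s,t}f^{2/q})^q](x)}{4(q-1)}\leq\E^{(s,x)}\Big[|\nabla^tf|_t^2(X_t)\int_s^te_{r,t}^2\,dr\Big].$$
\item[(iv)] For positive $f\in C_c^1(M)$,
$$|\nabla^sP_{s,t}f|_s^2(x)\int_s^t\frac{dr}{\E^{(s,x)}[(P_{r,t}f)^{2-q}(X_r)\,e_{s,r}^2]}\leq\frac{[P_{s,t}f^q-(P_{s,t}f)^q](x)}{q(q-1)}.$$
\end{itemize}
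For $q=1$, statements {\rm(iii)} and {\rm(iv)} mean their limits as $q\downarrow1$.
\end{theorem}

To treat all $q$ at once, let $\psi_q(a)=a^q/(q(q-1))$ for $q>1$ and $\psi_1(a)=a\log a$, so that $\psi_q''(a)=a^{q-2}$. Put
$$\Ent^q_{s,t}f=P_{s,t}\psi_q(f)-\psi_q(P_{s,t}f).$$
This is the right side of (iv), and $\Ent^2_{s,t}$ is half the variance. After the substitution $f\mapsto f^{q/2}$, statement (iii) becomes
\begin{equation}\label{iii}
\Ent^q_{s,t}f(x)\leq\int_s^t\E^{(s,x)}\big[(f^{q-2}|\nabla^tf|_t^2)(X_t)\,e_{r,t}^2\big]\,dr.
\end{equation}

For the converse implications we use a signed distance function, as in \cite{RS}. Its gradient has constant length, which removes most terms from the Taylor expansions.

\begin{lemma}\label{test}
Let $t\in(0,T_c)$, let $\xi\in T_xM$ with $|\xi|_t=1$, and put $R=\RZ_t(\xi,\xi)$. There is $f\in C_0^\infty(M)$ with $|\nabla^tf|_t\leq1$ on $M$ and $|\nabla^tf|_t=1$ near $x$ such that, as $\delta=t-s\downarrow0$,
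\begin{equation}\label{taylor}
|\nabla^sP_{s,t}f|_s^2(x)=1-2R\delta+o(\delta),\qquad\Ent^2_{s,t}f(x)=\delta-R\delta^2+o(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
Work in the metric $g_t$. Let $S$ be the image under $\exp_x$ of a small ball in $\xi^\perp$; its second fundamental form vanishes at $x$. Let $(\sigma,z)\in\mathbb R\times S$ be Fermi coordinates, with $\nabla\sigma(x)=\xi$, and set $f=\theta(\sigma)\cos\beta(z)$. Here $\beta$ is smooth, equal to $0$ near $x$ and to $\pi/2$ off a compact subset of $S$. The function $\theta\in C_0^\infty(\mathbb R)$ satisfies $|\theta'|\leq1$ and $\theta(\sigma)=\sigma$ near $0$. If its support is small enough, then $f$ extends by zero to $M$ and
$$|\nabla f|^2=\theta'^2\cos^2\beta+\theta^2|\nabla\beta|^2\sin^2\beta\leq1.$$
Near $x$ we have $f=\sigma$, so $|\nabla f|=1$ there and $\Hess f(x)=0$.

Let $u(s,\cdot)=P_{s,t}f$ and $\Gamma=|\nabla^su|_s^2$. Bochner's formula reads
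$$(\partial_s+L_s)\Gamma=2|\Hess^su|_s^2+2\RZ_s(\nabla^su,\nabla^su).$$
Since $\Gamma(t,\cdot)=1$ near $x$, it gives $\partial_s\Gamma(t,x)=2R$, which is the first expansion.

The function $H(s,\cdot)=\Ent^2_{s,t}f$ satisfies $-\partial_sH=\Gamma+L_sH$ and $H(t,\cdot)=0$. Hence $\partial_sH(t,\cdot)=-1$ near $x$, so the spatial derivatives of $H$ at $(s,x)$ are $o(\delta)$. Therefore $-\partial_sH(s,x)=1-2R\delta+o(\delta)$, and integration gives the second expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{moment} below, we may assume (H).

(a) \emph{{\rm(i)} implies {\rm(ii)}.} Let $f\in C^1_c(M)$. Choose smooth $k_n$ with $K\wedge n-\frac1n\leq k_n\leq K\wedge n$, and put
$$w_n(r,x)=\E^{(r,x)}\Big[\big(|\nabla^tf|_t(X_t)+\tfrac1n\big)\,e^{-\int_r^tk_n(\sigma,X_\sigma)d\sigma}\Big]\geq\tfrac1ne^{-nt}.$$
By (H) and Proposition \ref{pde}(ii), $(\partial_r+L_r)w_n=k_nw_n$. So $w_n$ satisfies \eqref{super} with exponent $1$. As $|\nabla^tf|_t\leq w_n(t,\cdot)$, the function $f$ is $1$-Lipschitz for $w_n^2g_t$. By Theorem \ref{comp} with $h=f$, the function $P_{s,t}f$ is $1$-Lipschitz for $w_n^2g_s$; that is, $|\nabla^sP_{s,t}f|_s\leq w_n(s,\cdot)$. Dominated convergence now gives
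\begin{equation}\label{L1}
|\nabla^sP_{s,t}f|_s(x)\leq\E^{(s,x)}\big[|\nabla^tf|_t(X_t)\,e_{s,t}\big],
\end{equation}
and (ii) follows by Jensen's inequality.

Inequality \eqref{L1} extends to every bounded $f\in C^1(M)$. Indeed, completeness provides compactly supported cutoffs $0\le\chi_j\le1$ with $\chi_j\to1$ and $|\nabla^t\chi_j|_t\leq1/j$. Apply \eqref{L1} to $\chi_jf$, and use $|\nabla^t(\chi_jf)|_t\leq|\nabla^tf|_t+\|f\|_\infty/j$ and Proposition \ref{pde}(iii).

(b) \emph{{\rm(i)} implies {\rm(iii)} and {\rm(iv)}.} This is the usual interpolation \cite{Ba,W,Ch}. Let $f\in C^1(M)$ be bounded with $\inf f>0$, and let $u_r=P_{r,t}f$. Then $(\partial_r+L_r)\psi_q(u_r)=u_r^{q-2}|\nabla^ru_r|_r^2$. Apply Dynkin's formula up to $t'\wedge\tau_\Omega$, and let $t'\uparrow t$ and $\Omega\uparrow M$. Bounded and monotone convergence give
\begin{equation}\label{interp}
\Ent^q_{s,t}f=\int_s^tP_{s,r}\big(u_r^{q-2}|\nabla^ru_r|_r^2\big)\,dr.
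\end{equation}
This identity does not use (i), and for $q=2$ it does not need positivity of $f$.

By \eqref{L1} on $[r,t]$, the Cauchy--Schwarz inequality and $P_{r,t}f^{2-q}\leq u_r^{2-q}$,
$$|\nabla^ru_r|_r^2\leq u_r^{2-q}\ \E^{(r,\cdot)}\big[(f^{q-2}|\nabla^tf|_t^2)(X_t)\,e_{r,t}^2\big].$$
Inserting this in \eqref{interp} gives \eqref{iii}. Likewise, \eqref{L1} on $[s,r]$, applied to $u_r$, gives
$$|\nabla^su_s|_s^2(x)\leq P_{s,r}\big(u_r^{q-2}|\nabla^ru_r|_r^2\big)(x)\ \E^{(s,x)}\big[u_r^{2-q}(X_r)\,e_{s,r}^2\big].$$
Inserting this in \eqref{interp} gives (iv).

(c) \emph{Each of {\rm(ii)}--{\rm(iv)} implies {\rm(i)}.} Take $t,x,\xi,R,f$ as in Lemma \ref{test}, and put $\kappa=K(t,x)$. If $\lambda>0$ and $\phi\in\mathcal B_b(M)$ equals $1$ near $x$, then, uniformly in $s\leq r\leq r'\leq t$,
\begin{equation}\label{short}
\E^{(s,x)}\big[\phi(X_t)\,e_{r,r'}^\lambda\big]=1-\lambda\kappa(r'-r)+o(\delta).
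\end{equation}
To see this, fix $\eps>0$ and choose $\Omega\ni x$ on which $\phi=1$ and, for times near $t$, $|K-\kappa|\leq\eps$. On $\{\tau_\Omega>t\}$ the error is at most $\lambda\eps\delta+O(\delta^2)$. The complementary event contributes $O(\delta^2)$, by the Cauchy--Schwarz inequality, (H) and Proposition \ref{pde}(iv).

If \eqref{iii} or (iv) holds, apply it to $1+\eps f$, divide by $\eps^2$ and let $\eps\to0$. Since $\psi_q''(1)=1$, we obtain the same inequality for $f$ with $q=2$. By \eqref{taylor} and \eqref{short}, the three statements now give
\begin{align*}
\text{(ii):}&\quad 1-pR\delta\leq1-p\kappa\delta+o(\delta),\\
\text{(iii):}&\quad \delta-R\delta^2\leq\delta-\kappa\delta^2+o(\delta^2),\\
\text{(iv):}&\quad (1-2R\delta)(\delta+\kappa\delta^2)\leq\delta-R\delta^2+o(\delta^2).
\end{align*}
Each implies $R\geq\kappa$. This proves \eqref{CV} for $t>0$, and the case $t=0$ follows by continuity.
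\end{proof}

It remains to check (H). This is a Lyapunov estimate of a familiar kind (compare \cite{KP,Ch}), which we carry out with Calabi's barriers \cite{Ca}.

\begin{lemma}\label{moment}
Condition \eqref{growth}, together with {\rm(A1)} or {\rm(A2)}, implies {\rm(H)}.
\end{lemma}

\begin{proof}
Fix $t$ and $\lambda$. Constants $C$ below are uniform on $[0,t]\times M$. Let $\gamma:[0,\ell]\to M$ be a unit speed minimal $g_r$-geodesic from $o$ to $y$, with $\ell\geq2$. Let $\phi$ be piecewise affine with $\phi(0)=0$ and $\phi(\ell)=1$. For small $\xi\in T_yM$, extended in parallel along $\gamma$, let $\bar\rho(r',\exp_y\xi)$ be the $g_{r'}$-length of the curve $\exp_\gamma(\phi\xi)$. Then $\bar\rho\geq\rho$ near $(r,y)$. At $(r,y)$ the variation formulae for length give $\bar\rho=\ell$, $|\nabla\bar\rho|=1$ and
$$(\partial_r+L_r)\bar\rho=\int_0^\ell\big\{(d-1)\phi'^2-\phi^2\Ric_r(\dot\gamma,\dot\gamma)\big\}\,d\sigma+B(\ell),$$
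where
$$B(\sigma)=\langle Z_r,\dot\gamma(\sigma)\rangle_r+\frac12\int_0^\sigma\partial_rg_r(\dot\gamma,\dot\gamma)=B(0)+\int_0^\sigma(\Ric_r-\RZ_r)(\dot\gamma,\dot\gamma).$$
Under (A1), take $\phi=\sigma\wedge1$. The Ricci terms then cancel for $\sigma\geq1$, and are bounded for $\sigma\leq1$ by compactness. Under (A2), take $\phi=(1-\ell(\ell-\sigma))^+$, and note that $B(\sigma)=(\partial_r+Z_r)\rho_r(\gamma(\sigma))\leq C(1+\sigma)$ for $0<\sigma<\ell$. In both cases $(\partial_r+L_r)\bar\rho\leq C\ell$.

Let $\Theta=\theta(\rho)$, where $\theta$ is smooth and non-decreasing, $\theta=1$ on $[0,2]$, and $\theta(\ell)=\ell^2$ for $\ell\geq3$. At every point, $\Theta$ is touched from above by a function $\bar\Theta$, namely $\theta(\bar\rho)$ or $1$, which satisfies there
$$(\partial_r+L_r)\bar\Theta+|\nabla\bar\Theta|^2\leq C\Theta.$$
With this constant put $\alpha(r)=e^{-(C+1)r}$, and choose a smooth $k$ with $\lambda K^-\leq k\leq\lambda K^-+1$. By \eqref{growth}, $k<\alpha\Theta+N$ for some $N\geq0$. Thus $U=\exp(\alpha\Theta+N(t-r))\geq1$ is touched from above at each point by a function $\bar U$ with
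$$(\partial_r+L_r+k)\bar U\leq(k-\alpha\Theta-N)U<0.$$

Let $u$ be given by Proposition \ref{pde}(i), with $-k$ in place of $k$ and a cutoff $0\leq\chi\leq1$ as terminal value. If $m=\max(u/U)>1$, the maximum is attained in $[0,t)\times\Omega$. There $u-m\bar U$ has a local maximum equal to zero, although $(\partial_r+L_r+k)(u-m\bar U)>0$. This is impossible, so $u\leq U$. Letting $\Omega\uparrow M$ and $\chi\uparrow1$ proves (H).
\end{proof}

\subsection{Dimension-free Harnack inequalities}

From now on $K\in C([0,T_c))$, and
$$\Lambda_{s,t}=\int_s^te^{2\int_s^rK(\sigma)d\sigma}\,dr.$$
Theorem \ref{main}(iv) with $q=2$ becomes
\begin{equation}\label{RP}
\Lambda_{s,t}\,|\nabla^sP_{s,t}f|_s^2\leq\Ent^2_{s,t}f,\qquad f\in C_0^\infty(M),\ \ 0\le s<t<T_c.
\end{equation}
By step (c) above, \eqref{RP} implies \eqref{CV}. We reduce the converse implications in the next two theorems to this fact.

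For the direct implications, it suffices to consider smooth positive $f\in C_c^1(M)$. Indeed, a function in $\mathcal B_b(M)$ with positive infimum is a $\mu_t$-a.e.\ limit of such functions with the same bounds, and a general $f\geq0$ is the decreasing limit of $f+\eps$.

\begin{theorem}\label{harnack}
Let $p>1$. The following are equivalent, each inequality being required for all $0\leq s<t<T_c$ and $x,y\in M$, with $b=\rho_s(x,y)^2/(4\Lambda_{s,t})$.
\begin{itemize}
\item[(i)] Condition \eqref{CV} holds.
\item[(ii)] $(P_{s,t}f)^p(x)\leq e^{pb/(p-1)}P_{s,t}f^p(y)$ for $0\leq f\in\mathcal B_b(M)$.
\item[(iii)] $P_{s,t}\log f(x)\leq\log P_{s,t}f(y)+b$ for $1\leq f\in\mathcal B_b(M)$.
\item[(iv)] $\displaystyle\int_Mp_{s,t}(x,z)\Big(\frac{p_{s,t}(x,z)}{p_{s,t}(y,z)}\Big)^{1/(p-1)}\mu_t(dz)\leq e^{pb/(p-1)^2}$.
\item[(v)] $\displaystyle\int_Mp_{s,t}(x,z)\log\frac{p_{s,t}(x,z)}{p_{s,t}(y,z)}\,\mu_t(dz)\leq b$.
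\end{itemize}
\end{theorem}

\begin{proof}
We omit the indices $s,t$ from $P$, $\Lambda$ and $\Ent$. Consider the density $p_{s,t}(x,\cdot)/p_{s,t}(y,\cdot)$ with respect to the probability measure $p_{s,t}(y,\cdot)\mu_t$. The duality of $L^p$ and $L^{p/(p-1)}$ shows that (ii) is equivalent to (iv). The variational formula for relative entropy shows that (iii) is equivalent to (v).

(a) \emph{{\rm(i)} implies {\rm(ii)} and {\rm(iii)}.} We integrate a gradient-entropy inequality, as in \cite{ATW}. Theorem \ref{main}(iv) with $q=1$ says that $\Lambda|\nabla^sPf|_s^2\leq Pf\cdot\Ent^1f$. Let $\gamma:[0,1]\to M$ be a minimal $g_s$-geodesic from $x$ to $y$. Put $\beta=1+(p-1)\sigma$ and $z=\beta^{-1}|\nabla^s\log Pf^\beta|_s(\gamma(\sigma))$. Then
\begin{align*}
\frac d{d\sigma}\,\frac{\log Pf^\beta(\gamma(\sigma))}{\beta}
&=\frac{p-1}{\beta^2}\,\frac{\Ent^1(f^\beta)}{Pf^\beta}+\frac1\beta\langle\nabla^s\log Pf^\beta,\dot\gamma\rangle_s\\
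&\geq(p-1)\Lambda z^2-\rho_s(x,y)z\geq-\frac b{p-1}.
\end{align*}
Integration gives (ii) for every $p>1$. Apply it to $f^{1/p}$, use $\exp(P\log f)\leq(Pf^{1/p})^p$, and let $p\to\infty$ to get (iii).

(b) \emph{{\rm(ii)} or {\rm(iii)} implies {\rm(i)}.} For $f\in C_0^\infty(M)$ and fixed $\beta>0$ we have, uniformly on $M$,
$$\beta^{-1}\log Pe^{\beta\eps f}=\eps Pf+\beta\eps^2\Ent^2f+O(\eps^3).$$
Apply (ii) or (iii) to a constant multiple of $e^{\eps f}$, with $x=\exp_y(\eps\xi)$ in the metric $g_s$. The terms of order $\eps^2$ give, at $y$,
$$\langle\nabla^sPf,\xi\rangle_s\leq a\Ent^2f+\frac{|\xi|_s^2}{4a\Lambda},$$
where $a=p-1$ for (ii) and $a=1$ for (iii). The choice $\xi=2a\Lambda\nabla^sPf(y)$ yields \eqref{RP}.
\end{proof}

\subsection{Other functional inequalities}

The next result is local hypercontractivity. Its direct part is Gross's differentiation argument \cite{G}, used in the same way as in \cite{Ch}.

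\begin{theorem}\label{hyper}
The following are equivalent. Each inequality is required for all positive $f\in\mathcal B_b(M)$, all $0\leq s<r\leq t<T_c$, and all exponents in the stated range with $(q_2-1)/(q_1-1)=\Lambda_{s,t}/\Lambda_{s,r}$.
\begin{itemize}
\item[(i)] Condition \eqref{CV} holds.
\item[(ii)] $\{P_{s,r}(P_{r,t}f)^{q_2}\}^{1/q_2}\leq(P_{s,t}f^{q_1})^{1/q_1}$ for $1<q_1\leq q_2$.
\item[(iii)] The reverse inequality holds for $0<q_2\leq q_1$ and for $q_2\leq q_1<0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) \emph{{\rm(i)} implies {\rm(ii)} and {\rm(iii)}.} We may assume $r<t$. For $\sigma\in[r,t]$ put
$$u=P_{\sigma,t}f,\qquad q=1+(q_1-1)\frac{\Lambda_{s,t}}{\Lambda_{s,\sigma}},\qquad\ell=\int_s^\sigma e^{-2\int_\tau^\sigma K}d\tau,\qquad\varphi=\frac1q\log P_{s,\sigma}u^q.$$
The exponent $q$ moves monotonically from $q_2$ to $q_1$ without vanishing, and $q-1=-\ell q'$. The functions $u$ and $1/u$ are bounded, and so is $|\nabla^\sigma u|_\sigma$ by \eqref{L1}. Dynkin's formula therefore gives
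$$q^2\,(P_{s,\sigma}u^q)\,\varphi'=q'\Big\{\Ent^1_{s,\sigma}(u^q)-\ell q^2P_{s,\sigma}\big(u^{q-2}|\nabla^\sigma u|_\sigma^2\big)\Big\}.$$
The expression in braces is non-positive by the case of \eqref{iii} with exponent $1$, which was proved for all bounded $C^1$ functions with positive infimum. So $\varphi$ is non-decreasing in case (ii) and non-increasing in case (iii), as required.

(b) \emph{{\rm(ii)} or {\rm(iii)} implies {\rm(i)}.} For bounded $\phi$ and $q\neq0$,
$$\{P_{s,r}(1+\eps\phi)^q\}^{1/q}=1+\eps P_{s,r}\phi+(q-1)\eps^2\Ent^2_{s,r}\phi+O(\eps^3).$$
Apply (ii) with $q_1=2$, or (iii) with $q_1=-1$, to $1+\eps f$, where $f\in C_0^\infty(M)$. In both cases we obtain, using \eqref{interp},
$$\frac{\Ent^2_{s,t}f}{\Lambda_{s,t}}\geq\frac{\Ent^2_{s,r}(P_{r,t}f)}{\Lambda_{s,r}}=\frac1{\Lambda_{s,r}}\int_s^rP_{s,\sigma}|\nabla^\sigma P_{\sigma,t}f|_\sigma^2\,d\sigma.$$
As $r\downarrow s$ we have $\Lambda_{s,r}\sim r-s$, and Fatou's lemma gives \eqref{RP}.
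\end{proof}

\section{Transportation-cost inequalities}

Let $W_{p,t}$ be the $L^p$-Wasserstein distance for $\rho_t$, with values in $[0,\infty]$. Kantorovich duality \cite[Theorem 5.10(i)]{V} states that, for any probability measures $\nu_1,\nu_2$ on $M$,
$$W_{p,t}(\nu_1,\nu_2)^p=\sup\big\{\nu_1(f)-\nu_2(h):\ f,h\in C_b(M),\ f(x)-h(y)\leq\rho_t(x,y)^p\big\}.$$

\begin{theorem}\label{transport}
Let $p\geq1$ and $K\in C([0,T_c))$. The following are equivalent, each inequality being required for all $0\leq s<t<T_c$.
\begin{itemize}
\item[(i)] Condition \eqref{CV} holds.
\item[(ii)] $W_{p,t}(\delta_xP_{s,t},\delta_yP_{s,t})\leq e^{-\int_s^tK(r)dr}\rho_s(x,y)$ for all $x,y\in M$.
\item[(iii)] $W_{p,t}(\nu_1P_{s,t},\nu_2P_{s,t})\leq e^{-\int_s^tK(r)dr}\,W_{p,s}(\nu_1,\nu_2)$ for all probability measures $\nu_1,\nu_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (i), the weight $w(r)=\exp(-p\int_r^tK)$ satisfies \eqref{super}. Let $f,h$ be as in the duality formula. Theorem \ref{comp} gives
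$$P_{s,t}f(x)-P_{s,t}h(y)\leq w(s)\,\rho_s(x,y)^p.$$
Integrate this against a coupling of $\nu_1$ and $\nu_2$. Taking the infimum over couplings and the supremum over $f,h$ proves (iii), of which (ii) is a special case.

Now assume (ii), and take $f$ from Lemma \ref{test}. It is $1$-Lipschitz for $\rho_t$, and $W_{1,t}\leq W_{p,t}$. Hence $|\nabla^sP_{s,t}f|_s\leq\exp(-\int_s^tK)$. By \eqref{taylor},
$$1-2R\delta\leq1-2K(t)\delta+o(\delta),$$
so $R\geq K(t)$. This proves \eqref{CV} for $t>0$, and for $t=0$ by continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, \emph{Anal. PDE} 6 (2013), 1013--1024.

\bibitem{ACT} M. Arnaudon, K. A. Coulibaly and A. Thalmaier, Horizontal diffusion in $C^1$ path space, in \emph{S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in Math. 2006, Springer, 2011, 73--94.

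\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Gradient estimates and Harnack inequalities on non-compact Riemannian manifolds, \emph{Stochastic Process. Appl.} 119 (2009), 3653--3670.

\bibitem{Ba} D. Bakry, On Sobolev and logarithmic Sobolev inequalities for Markov semigroups, in \emph{New Trends in Stochastic Analysis}, World Scientific, 1997, 43--75.

\bibitem{BG} M. Braun and B. G\"uneysu, Heat flow regularity, Bismut--Elworthy--Li's derivative formula, and pathwise couplings on Riemannian manifolds with Kato bounded Ricci curvature, arXiv:2001.10297.

\bibitem{BHS} M. Braun, K. Habermann and K.-T. Sturm, Optimal transport, gradient estimates, and pathwise Brownian coupling on spaces with variable Ricci bounds, arXiv:1906.09186.

\bibitem{Ca} E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, \emph{Duke Math. J.} 25 (1958), 45--56.

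\bibitem{Ch} L.-J. Cheng, Diffusion semigroup on manifolds with time-dependent metrics, \emph{Forum Math.} 29 (2017), no. 4; arXiv:1211.3621. Theorem numbers refer to the revised preprint.

\bibitem{CL} L.-J. Cheng and F.-Y. Lin, Gradient estimates for Neumann semigroups on manifolds with boundary under unbounded curvature conditions, arXiv:2606.31491.

\bibitem{CT} L.-J. Cheng and A. Thalmaier, Characterization of pinched Ricci curvature by functional inequalities, arXiv:1611.02160.

\bibitem{F} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{G} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{HM} M. Hairer and J. C. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations, \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{HN} R. Haslhofer and A. Naber, Weak solutions for the Ricci flow I, arXiv:1504.00911.

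\bibitem{KS} E. Kopfer and K.-T. Sturm, Functional inequalities for the heat flow on time-dependent metric measure spaces, arXiv:1907.06184.

\bibitem{Ku} K. Kuwada, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} 258 (2010), 3758--3774.

\bibitem{KP} K. Kuwada and R. Philipowski, Non-explosion of diffusion processes on manifolds with time-dependent metric, \emph{Math. Z.} 268 (2011), 979--991.

\bibitem{LL} S. Li and X.-D. Li, Harnack inequalities and $W$-entropy formula for Witten Laplacian on Riemannian manifolds with $K$-super Perelman Ricci flow, arXiv:1412.7034.

\bibitem{LW} X. Li and K. Wang, Moduli of continuity for viscosity solutions on manifolds, arXiv:1511.02185.

\bibitem{Li} X.-D. Li, On the L\'evy--Gromov isoperimetric inequality and concentration of measure on $K$-super Perelman Ricci flows, arXiv:2612.03015.

\bibitem{MT} R. J. McCann and P. M. Topping, Ricci flow, entropy and optimal transportation, \emph{Amer. J. Math.} 132 (2010), 711--730.

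\bibitem{NPS} L. Natile, M. A. Peletier and G. Savar\'e, Contraction of general transportation costs along solutions to Fokker--Planck equations with monotone drifts, \emph{J. Math. Pures Appl.} 95 (2011), 18--35.

\bibitem{RS} M.-K. von Renesse and K.-T. Sturm, Transport inequalities, gradient estimates, entropy, and Ricci curvature, \emph{Comm. Pure Appl. Math.} 58 (2005), 923--940.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{W} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
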